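\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\D}{{\cal D}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\reals}{{\mathbb R}}

\begin{document}

\title{{\bf A short proof of the Manin triple theorem\\
for Lie bialgebroids}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Weinstein and Xu proved that the double $A\oplus A^*$ of a Lie
bialgebroid is a Courant algebroid, and that two transverse Dirac
structures in a Courant algebroid form a Lie bialgebroid. We give a short
proof of both statements which uses only the Cartan calculus of a Lie
algebroid.

Once the anchor preserves brackets, the Jacobi anomaly is a totally
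skew-symmetric function of four sections. Among four sections taken from
$A$ or $A^*$, either two belong to $A$ or three belong to $A^*$. The
Jacobi axiom therefore reduces to the Jacobi identities of $A$ and $A^*$
and to one mixed case, which is the compatibility condition itself.
\end{abstract}

\section{Introduction}

Our purpose is to give a short, elementary proof of the theorem which
carries the theory of Manin triples \cite{Dr} over to Lie algebroids.

Mackenzie and Xu \cite{MX} introduced Lie bialgebroids as the
infinitesimal form of Poisson groupoids. Liu, Weinstein and Xu \cite{LWX}
then extended Courant's bracket on $TP\oplus T^*P$ \cite{Co} to the sum
$A\oplus A^*$ of two dual Lie algebroids, and showed that Lie bialgebroids
correspond to Courant algebroids split into two Dirac subbundles. The
hard point is the Jacobi axiom. They treat it by expanding the Jacobi
anomaly on three general sections and cancelling the resulting terms with
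the help of properties of Lie bialgebroids from \cite{MX}.

The simplest proof known to us is that of Roytenberg \cite{Ro}. He
encodes the two Lie algebroids by odd hamiltonians on the symplectic
supermanifolds $T^*\Pi A$ and $T^*\Pi A^*$, identifies these
supermanifolds, and proves that the compatibility condition amounts to
the Poisson commutation of the hamiltonians. He then recognizes the
bracket of the double as a derived bracket, and returns to the original
axioms through an equivalence between two definitions of a Courant
algebroid. The Jacobi identity becomes formal, but only after all this
has been set up. There is also a spinorial approach, by the generating
operators of Alekseev and Xu; see \cite{CS,KS2}. Both approaches produce
objects of independent interest. For the theorem alone, one may ask for
less.

\begin{quote}
{\bf Problem.} Prove both directions of the theorem within the bundle
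$A\oplus A^*$, without expanding the Jacobi anomaly on general sections.
\end{quote}

Our solution has two parts. In Section~3 we show, by three short
identities, that the Jacobi anomaly paired with a fourth section is
totally skew-symmetric as soon as the anchor axioms hold. The arguments
may then be sorted, and the only mixed case left is that of two sections
of $A$ and one of $A^*$. In Section~4 we compute this case together with
the two anchor anomalies. If $\Delta$ denotes the failure of $d_*$ to be a
derivation of the Schouten bracket, the three answers are, up to sign,
\[
\Delta(X,Y),\qquad \Delta(X,f),\qquad \Delta(f,g),
\]
where $X,Y$ are sections of $A$ and $f,g$ are functions. Each direction
of the theorem follows by reading these formulas one way or the other.
We need no supermanifolds, spinors, connections or coordinates, and we
assume no result about Lie bialgebroids or Courant algebroids. In
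particular, the self-duality of Lie bialgebroids is not used; it comes
out as a corollary.

Most of the ingredients have appeared before. The operation $\circ$ below
is Dorfman's bracket \cite{Do}; it is the twisted bracket of \cite{LWX},
and its relation to the Jacobi axiom was established in
\cite[Chapter~2]{Ro}. The total skew-symmetry in Section~3 is part of
Theorem~3.4 of Liu, Sheng and Xu \cite{LSX} on Vaisman's pre-Courant
algebroids. This is the closest earlier work, and we follow its argument
for the first three variables. The anchor and Jacobi anomalies also serve
as a pair of obstructions in \cite{KSSV}. That the Leibniz axiom follows
from invariance is due to Uchino \cite{Uc} (see also \cite{KS2}). The
formulas of Section~4 can be extracted from the longer computations in
\cite{MX,LWX,MS}. What we add is the use of skew-symmetry to eliminate
all the other cases, and the short proof which results. Every step is
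proved below.

\section{Courant algebroids and doubles}

We keep the definitions and normalizations of \cite{LWX}. Throughout,
$f,g\in C^\infty(P)$, brackets are $\reals$-bilinear, and ``$+\,c.p.$''
indicates the sum over cyclic permutations of $x,y,z$.

\begin{defi}
Let $E\to P$ be a vector bundle with a nondegenerate symmetric form
$(\cdot,\cdot)$, a skew-symmetric bracket on $\Gamma(E)$, and a bundle
map $\rho:E\to TP$. Define $\D:C^\infty(P)\to\Gamma(E)$ and $T$ by
\[
(\D f,x)=\half\rho(x)f,\qquad T(x,y,z)=\tfrac13([x,y],z)+c.p.
\]
We call $E$ a {\em Courant algebroid} if, for all $x,y,z\in\Gamma(E)$,
\begin{enumerate}
\item[\rm(i)] $[[x,y],z]+c.p.=\D T(x,y,z)$;
\item[\rm(ii)] $\rho[x,y]=[\rho x,\rho y]$;
\item[\rm(iii)] $[x,fy]=f[x,y]+(\rho(x)f)y-(x,y)\D f$;
\item[\rm(iv)] $\rho\D=0$;
\item[\rm(v)] $\rho(x)(y,z)=([x,y]+\D(x,y),z)+(y,[x,z]+\D(x,z))$.
\end{enumerate}
A {\em Dirac subbundle} is a maximal isotropic subbundle whose sections
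are closed under the bracket.
\end{defi}

Now let $A$ and its dual $A^*$ be Lie algebroids over $P$, with
differentials $d$ on $\Gamma(\wedge A^*)$ and $d_*$ on
$\Gamma(\wedge A)$. The letters $X,Y,Z$ denote sections of $A$, and
$\xi,\eta,\zeta$ sections of $A^*$. The {\em double} of the pair is
$E=A\oplus A^*$, with $\rho$ the sum of the two anchors, with the
symmetric one of the two forms
\[
(x,y)_\pm=\half\big(\la\xi,Y\ra\pm\la\eta,X\ra\big),
\qquad x=X+\xi,\quad y=Y+\eta,
\]
and with the bracket
\begin{equation}\label{eq:double}
\begin{split}
[x,y]={}&[X,Y]+L_\xi Y-L_\eta X-d_*(x,y)_-\\
&+[\xi,\eta]+L_X\eta-L_Y\xi+d(x,y)_- .
\end{split}
\end{equation}
Here $\D=d+d_*$, and the whole structure is unchanged when the roles of
$A$ and $A^*$ are exchanged.

The Schouten bracket on $\Gamma(\wedge A)$ extends the bracket of $A$ and
$[X,f]=\rho(X)f$. It satisfies $[u,v]=-(-1)^{(|u|-1)(|v|-1)}[v,u]$, and
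${\rm ad}_u=[u,\cdot\,]$ is a derivation of degree $|u|-1$ of the wedge
product. Put
\begin{equation}\label{eq:Delta}
\Delta(u,v)=d_*[u,v]-[d_*u,v]-(-1)^{|u|-1}[u,d_*v].
\end{equation}
As in \cite{LWX}, we use Kosmann-Schwarzbach's form \cite{KS1} of the
compatibility condition.

\begin{defi}\label{def:bialgebroid}
The pair $(A,A^*)$ is a {\em Lie bialgebroid} if $d_*$ is a derivation of
the Schouten bracket, that is, if $\Delta=0$.
\end{defi}

The two results to be proved are Theorems 2.5 and 2.6 of \cite{LWX}.

\begin{thm}\label{thm:main1}
The double of a Lie bialgebroid is a Courant algebroid.
\end{thm}

\begin{thm}\label{thm:main2}
Let $E=L_1\oplus L_2$ be a Courant algebroid, where $L_1$ and $L_2$ are
Dirac subbundles, and identify $L_2$ with $L_1^*$ by the pairing
$2(\cdot,\cdot)$. Then $(L_1,L_2)$ is a Lie bialgebroid, and $E$ is its
double.
\end{thm}

Since $A$ and $A^*$ are Dirac subbundles of the double, we may apply the
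second theorem with $L_1=A^*$ and recover a result of \cite{MX,KS1}.

\begin{cor}
The dual $(A^*,A)$ of a Lie bialgebroid $(A,A^*)$ is a Lie bialgebroid.
\end{cor}

\section{Skew-symmetry of the Jacobi anomaly}

In this section $E$ carries a form, a skew-symmetric bracket and a map
$\rho$ as in Definition~2.1, and the axioms are assumed only where stated.
Set
\[
\la x,y\ra=2(x,y),\qquad x\circ y=[x,y]+\D(x,y).
\]
On a double, $\la\cdot,\cdot\ra$ extends the duality pairing. We have
$\la\D f,x\ra=\rho(x)f$ and
\begin{equation}\label{eq:S}
x\circ y+y\circ x=\D\la x,y\ra ,
\end{equation}
while axiom (v) reads
\begin{equation}\label{eq:I}
\rho(x)\la y,z\ra=\la x\circ y,z\ra+\la y,x\circ z\ra .
\end{equation}
The anchor anomaly and the Jacobi anomaly of $\circ$ are
\begin{align*}
K(x,y)&=[\rho x,\rho y]-\rho(x\circ y),\\
J(x,y,z)&=x\circ(y\circ z)-y\circ(x\circ z)-(x\circ y)\circ z .
\end{align*}
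When (iv) holds, $\rho(x\circ y)=\rho[x,y]$. In that case $K$ is
skew-symmetric, and (ii) is the equation $K=0$.

\begin{thm}\label{thm:skew}
Assume {\rm(ii)}, {\rm(iv)} and {\rm(v)}. Then $\la J(x,y,z),w\ra$ is
totally skew-symmetric in $x,y,z,w\in\Gamma(E)$, and axiom {\rm(i)} is
equivalent to $J=0$.
\end{thm}

\pf By (\ref{eq:I}) and $K=0$,
\[
\la x\circ\D f,y\ra=\rho(x)\rho(y)f-\rho(x\circ y)f=\rho(y)\rho(x)f .
\]
This gives the first of the following identities, and the second then
follows from (\ref{eq:S}):
\begin{equation}\label{eq:Df}
x\circ\D f=\D(\rho(x)f),\qquad \D f\circ x=0 .
\end{equation}
From (\ref{eq:S}), (\ref{eq:I}) and (\ref{eq:Df}) we get
\begin{align*}
J(x,y,z)+J(y,x,z)&=-(\D\la x,y\ra)\circ z=0,\\
J(x,y,z)+J(x,z,y)&=x\circ\D\la y,z\ra
 -\D\big(\la x\circ y,z\ra+\la y,x\circ z\ra\big)=0 .
\end{align*}
Next, expand $K(x,y)\la z,w\ra$ by (\ref{eq:I}). The terms
$\la x\circ z,y\circ w\ra+\la y\circ z,x\circ w\ra$ occur in both
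$\rho(x)\rho(y)\la z,w\ra$ and $\rho(y)\rho(x)\la z,w\ra$ and cancel,
leaving
\[
\la J(x,y,z),w\ra+\la J(x,y,w),z\ra=K(x,y)\la z,w\ra=0 .
\]
Adjacent transpositions generate all permutations, so the first assertion
is proved.

In particular $J$ is invariant under cyclic permutations. Since
$(x\circ y)\circ z=[x,y]\circ z$ by (\ref{eq:Df}), summing over them
gives
\begin{align*}
3J(x,y,z)&=\big(2\,z\circ[x,y]-[x,y]\circ z\big)+c.p.\\
&=\big(\D([x,y],z)-3[[x,y],z]\big)+c.p.
\end{align*}
Thus $J(x,y,z)=\D T(x,y,z)-([[x,y],z]+c.p.)$, which proves the second
assertion. \qed

\section{Anomalies of a double}

Here $E$ is the double of two dual Lie algebroids, which need not be
compatible.

\begin{thm}\label{thm:anomalies}
The double satisfies axiom {\rm(v)}, and
\begin{align}
\rho(\D f)g&=-\Delta(f,g),\label{eq:a}\\
K(X,\xi)f&=-\la\xi,\Delta(X,f)\ra,\label{eq:b}\\
J(X,Y,\xi)&=i_\xi\Delta(X,Y).\label{eq:c}
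\end{align}
\end{thm}

\pf By Cartan's formula $L_\eta X=i_\eta d_*X+d_*\la\eta,X\ra$, the
bracket (\ref{eq:double}) gives
\begin{equation}\label{eq:circ}
X\circ(Y+\eta)=[X,Y]+L_X\eta-i_\eta d_*X .
\end{equation}
The Lie derivative satisfies
$\rho(X)\la\eta,Y\ra=\la L_X\eta,Y\ra+\la\eta,[X,Y]\ra$, and $d_*X$ is
skew-symmetric. Hence (\ref{eq:I}) holds for $x=X$. Exchanging $A$ and
$A^*$, it holds for $x=\xi$ as well, and (v) follows.

Since $\rho(df)g=\la df,d_*g\ra=\rho(d_*g)f$ and $[f,g]=0$, we have
\[
\rho(\D f)g=\rho(d_*f)g+\rho(d_*g)f=[d_*f,g]-[f,d_*g]=-\Delta(f,g).
\]

For (\ref{eq:b}), recall that $[\pi,f]=-i_{df}\pi$ for
$\pi\in\Gamma(\wedge^2A)$. By (\ref{eq:circ}),
\begin{align*}
K(X,\xi)f&=\rho(X)\la\xi,d_*f\ra-\la L_X\xi,d_*f\ra
 -\la\xi,d_*[X,f]\ra+(d_*X)(\xi,df)\\
&=\big\la\xi,\ [X,d_*f]-d_*[X,f]+[d_*X,f]\big\ra
 =-\la\xi,\Delta(X,f)\ra .
\end{align*}

For (\ref{eq:c}), use (\ref{eq:circ}) and the rule
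$[X,i_\xi\pi]=i_\xi[X,\pi]+i_{L_X\xi}\pi$ to write
\begin{align*}
X\circ(Y\circ\xi)&=L_XL_Y\xi-i_\xi[X,d_*Y]
 -\big(i_{L_X\xi}d_*Y+i_{L_Y\xi}d_*X\big),\\
(X\circ Y)\circ\xi&=L_{[X,Y]}\xi-i_\xi d_*[X,Y].
\end{align*}
The expression in parentheses is symmetric in $X$ and $Y$, and
$[L_X,L_Y]=L_{[X,Y]}$. Therefore
\[
J(X,Y,\xi)=i_\xi\big(d_*[X,Y]-[X,d_*Y]+[Y,d_*X]\big)=i_\xi\Delta(X,Y).
\]
\qed

\section{Proof of Theorem \ref{thm:main1}}

Suppose that $\Delta=0$. Theorem~\ref{thm:anomalies} gives (v), and
(\ref{eq:a}) gives (iv), so $K$ is skew-symmetric. Now $K(X,Y)$ and
$K(\xi,\eta)$ vanish because $A$ and $A^*$ are Lie algebroids, and
$K(X,\xi)$ vanishes by (\ref{eq:b}). This proves (ii).

By (\ref{eq:I}),
\[
\la x\circ(fy),z\ra=\rho(x)\big(f\la y,z\ra\big)-f\la y,x\circ z\ra
=\big\la f(x\circ y)+(\rho(x)f)y,\ z\big\ra .
\]
Hence $x\circ(fy)=f(x\circ y)+(\rho(x)f)y$, and subtracting
$\D(x,fy)=f\D(x,y)+(x,y)\D f$ yields (iii).

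For (i), by Theorem~\ref{thm:skew} it is enough to show that
$\la J(x,y,z),w\ra=0$. By additivity we may take each of the four
arguments in $\Gamma(A)$ or in $\Gamma(A^*)$, and by skew-symmetry we may
reorder them. Either at least two lie in $\Gamma(A)$, or at least three
lie in $\Gamma(A^*)$. So we need only the three equations
\[
J(X,Y,Z)=0,\qquad J(X,Y,\xi)=0,\qquad J(\xi,\eta,\zeta)=0 .
\]
The first and the last are the Jacobi identities of $A$ and $A^*$, and
the middle one follows from (\ref{eq:c}). \qed

\section{Proof of Theorem \ref{thm:main2}}

On the sections of $L_1$, and on those of $L_2$, both $(\cdot,\cdot)$ and
$T$ vanish. Axioms (i)--(iii) therefore make $A=L_1$ and $A^*=L_2$ into
Lie algebroids. Their double has the same form and the same map $\rho$ as
$E$. Denote its bracket by $[\cdot,\cdot]'$, and put
\[
C(x,y,z)=([x,y]-[x,y]',z).
\]
This is skew-symmetric in $x,y$. It is skew-symmetric in $y,z$ because
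both brackets satisfy (v). It vanishes when $x$ and $y$ lie in the same
summand, and among three sections of $A$ or $A^*$ there are always two
such. Hence $C=0$, and $E$ is the double of $(A,A^*)$.

By the axioms and Theorem~\ref{thm:skew}, the anomalies $\rho\D$, $K$ and
$J$ all vanish. Formulas (\ref{eq:a})--(\ref{eq:c}) now give
\[
\Delta(f,g)=0,\qquad\Delta(X,f)=0,\qquad\Delta(X,Y)=0 .
\]
It remains to pass to higher degrees. By (\ref{eq:Delta}), $\Delta$ has
the same graded skew-symmetry as the Schouten bracket, and
\[
\Delta(u,\cdot\,)=[d_*,{\rm ad}_u]-{\rm ad}_{d_*u}
\]
is a derivation of the wedge product, the first term being a graded
commutator of derivations. A derivation which kills all functions and all
sections of $A$ is zero. Thus $\Delta(u,\cdot\,)=0$ whenever $|u|\le1$.
By skew-symmetry, $\Delta(v,\cdot\,)$ then kills functions and sections
of $A$ for every $v$, and so $\Delta=0$. \qed

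\noindent{\bf Remark.} The compatibility condition is often stated, as in
\cite{MX}, only in the form $\Delta(X,Y)=0$. If $A$ has rank at least
two, this implies $\Delta=0$, so the proof covers that formulation too.
Indeed, the derivation property gives
$0=\Delta(X,fY)=\Delta(X,f)\wedge Y$ for all $Y$, whence $\Delta(X,f)=0$,
and then $0=\Delta(f,gX)=\Delta(f,g)X$. In rank one the condition
$\Delta(X,Y)=0$ is empty, and Definition~\ref{def:bialgebroid} is needed
in full. For example, take $A=T\reals$ and make $A^*$ a Lie algebroid by
the isomorphism $dt\mapsto\partial_t$. Then $\rho(\D f)g=2f'g'$, and (iv)
fails.

\end{document}
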